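\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\bc}{\mathbf c}
\newcommand{\ff}{\mathbf f}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Fractional Laplacian in thin networks of waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} The restricted fractional Dirichlet Laplacian
$(-\Delta)^s$ is considered in a network of tubes shrinking to a graph in $\R^n$.
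All its norm resolvent limits at the threshold are found, for every
$n\geqslant2$, every $s\in(0,1)$ and junctions of arbitrary shape. For $n+2s>3$
the limit is a quantum graph whose vertex conditions come from threshold
resonances. For $n+2s=3$ it is again a quantum graph, but the angles between the
edges restrict the vertex conditions, generically to a finite list. For $n+2s<3$
every limit is a non-local operator of order $1+2s$ on the graph. In this case the
whole family converges if and only if explicit matrices built from the angles are
non-negative.

\medskip

\noindent{\bf AMS classification codes:} Primary: 35R11, Secondary: 81Q35, 35B25.

\section{Introduction}

This paper determines which operator on a graph replaces the restricted fractional
Dirichlet Laplacian in a thin neighbourhood of that graph.

For the conventional Laplacian this is the problem of justifying the quantum graph
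model. The Neumann condition leads to the Kirchhoff coupling \cite{KZ, EP}. The
harder Dirichlet case was settled by Molchanov and Vainberg \cite{MV} and by
Grieser \cite{Gr}. After subtracting the first eigenvalue of the cross-section one
obtains $-d^2/dz^2$ on the edges, and the vertex conditions are read off from the
bounded solutions of the threshold problem in the infinite junctions. This theorem
is one of the chief reasons to study {\sf V}-shaped and other junctions of
cylinders.

For the fractional operator, the essential spectrum of an infinite junction was
found by Bakharev and Nazarov \cite{BN}. Bakharev and Matveenko proved that
eigenvalues exist in {\sf V}-shaped waveguides \cite{BM1} and in a class of bent
strips \cite{BM2}. Dimension reduction has been studied in the absence of
junctions: see \cite{AFM} for long cylinders and \cite{BPS} for Gagliardo seminorms
on thin films. The closest work is that of Chen \cite{Ch} on thin planar convex
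domains. There the limit lives on a single interval, and its kinetic part is the
restricted fractional form of order $s+1/2$ for $s<1/2$ and the usual Dirichlet
integral for $s\geqslant1/2$. We know of no earlier limit theorem for a graph with
a branching point or even with one corner.

We obtain such a theorem for all finite graphs with straight edges and a common
threshold, with no non-resonance or genericity assumption. The answer depends on
$p=n+2s$.

\begin{itemize}
\item If $p>3$, the theorem of Grieser and Molchanov -- Vainberg survives. The
limit is a local quantum graph.
\item If $p=3$, that is, for $\sqrt{-\Delta}$ in the plane, the limit is still a
quantum graph. However, resonant solutions behave like powers of $\log z$, and the
space of admissible vertex values is invariant under an explicit matrix of the
angles. At a corner only four couplings are possible, whatever the shape of the
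junction.
\item If $p<3$, the quantum graph model fails. The limits are self-adjoint
realizations of a hypersingular operator through which all edges interact. If some
vertex is too sharp, there is no single limit, and every real number is an
eigenvalue of the rescaled operator for arbitrarily thin networks. We give the
exact criterion.
\end{itemize}

The proofs in the local case separate variables in the outlets and use the
exponential decay of the higher modes. Neither is available here. The outlets
interact at all distances, and for $p<3$ this interaction is as strong as the
longitudinal energy. We instead regard a junction, seen from far away, as a conical
point of a one-dimensional problem. We then prove a weighted estimate in the spirit
of Kondrat'ev \cite{Ko}, which yields both the compactness and the vertex
conditions. Families of self-adjoint extensions oscillating with the logarithm of a
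small parameter, and the resulting ``blinking'' eigenvalues, are known for rounded
corners and blunted cusps in local problems \cite{CCN, NT}. The last step in the
proof of Theorem~\ref{thm-nonlocal} follows an idea used there.

Sec.~\ref{notation} describes the network and the operators on the graph. In
Sec.~\ref{edges} we prove estimates far from the vertices, and in
Sec.~\ref{junction} we classify the threshold solutions in a junction. The main
convergence theorem is proved in Sec.~\ref{convergence}. In Sec.~\ref{limits} we
derive the three statements above.

\section{Notation and statement of the problem}
\label{notation}

Let $n\geqslant2$, $s\in(0,1)$, $p=n+2s$ and $\kappa=\min\{p-1,2\}$. Thus
$p\leqslant3$ only if $n=2$ and $s\leqslant1/2$. For an open set $G\subset\R^n$
with Lipschitz boundary, $\widetilde H^s(G)$ consists of the functions in
$H^s(\R^n)$ vanishing outside $G$. The operator $\mathcal A_s^G$ is generated on
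this space by the form
\[
a_s[u]=\int_{\R^n}|\xi|^{2s}|\mathcal F_nu(\xi)|^2\,d\xi
=\frac{\fc}2\iint\frac{|u(\x)-u(\x')|^2}{|\x-\x'|^p}\,d\x\,d\x',
\qquad \fc=\fc(n,s).
\]
Unlabelled norms and scalar products are those of $L_2$. The signs $\lesssim$ and
$\asymp$ hide positive constants independent of the large parameter $L$.

\medskip
\noindent{\bf The network.}
Let $\Gamma\subset\R^n$ be a finite union of segments (edges) meeting only at their
endpoints (vertices). Each edge $e$ carries a bounded Lipschitz domain
$\omega_e\subset e^\perp$. We assume that all operators $\mathcal A_s^{\omega_e}$
have the same first eigenvalue $\Lambda_\dagger$. It is simple, and the normalized
eigenfunction $\varphi_e$ is positive \cite{BN}. This eigenfunction is bounded,
since the semigroup of $\mathcal A_s^{\omega_e}$ is dominated by the free one.

Let $\tau_1,\dots,\tau_N$ be the unit directions of the edges leaving a vertex $v$,
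let $\theta_{ij}$ be the angles between them, and let
$\Gamma_v=\bigcup_j\R_+\tau_j$. Functions on the star $\Gamma_v$ are regarded as
$\C^N$-valued functions of $z>0$. The {\it junction} $\Xi_v$ is any Lipschitz open
set that is a disjoint union of a bounded {\it core} $\Theta_v$ and the tubes
$\{z\tau_j+y\colon z>R_0,\ y\in\omega_j\}$. For large $L$ the {\it network}
$\Omega_L$ is the union of the cores $Lv+\Theta_v$ and the tubes
\[
\{Lx+y\colon x\in e,\ \mathop{\rm dist}(x,\partial e)>R_0/L,\ y\in\omega_e\}.
\]
The set $L^{-1}\Omega_L$ shrinks to $\Gamma$, and the fractional Laplacian in it is
unitarily equivalent to $L^{2s}\mathcal A_s^{\Omega_L}$. We study, as $L\to\infty$,
the operator
\[
H_L=\frac{\mathcal A_s^{\Omega_L}-\Lambda_\dagger}{\delta(L)},\qquad
\delta(L)=\begin{cases}L^{-\kappa},&p\ne3,\\ L^{-2}\log L,&p=3.\end{cases}
\]

Define a constant $D_e>0$ and a bounded function $\varphi_e^\sharp$ on $\omega_e$
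by $\int\varphi_e\varphi_e^\sharp=1$ and
\[
D_e\varphi_e^\sharp(y)=\begin{cases}
\displaystyle\frac{\fc}2\int_{\omega_e}\int_\R
\frac{t^2\varphi_e(y')\,dt\,dy'}{(|y-y'|^2+t^2)^{p/2}},&p>3,\\[3mm]
\displaystyle\fc\int_{\omega_e}\varphi_e(y')\,dy',&p\leqslant3.
\end{cases}
\]
For $n=2$ the intervals $\omega_e$ are congruent, so $D_e=D$ does not depend on
$e$. The index $e$ is often omitted. We pass between the graph and the network by
the uniformly bounded maps
\[
(J_Lg)(Lx+y)=L^{-1/2}\varphi(y)g(x),\qquad
(J_L^\sharp u)(x)=L^{1/2}\int_\omega u(Lx+y)\varphi^\sharp(y)\,dy.
\]
Here $J_Lg=0$ on the cores, and $J^\sharp_Lu=0$ within distance $R_0/L$ of the
vertices. The same formulas connect $\Gamma_v$ and $\Xi_v$.

\medskip
\noindent{\bf Operators on the graph.}
A {\it test function} is a smooth function with compact support in the open edges.
For a test function $g$ and $x\in e$ we put $Tg=-D_eg''$ if $p\geqslant3$, and
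\begin{equation}\label{T}
Tg(x)=D\ {\rm p.v.}\!\int_{\ell_e}\frac{g(x)-g_e(x')}{|x-x'|^{p}}\,dx'
-D\int_{\Gamma\setminus e}\frac{g(x')\,dx'}{|x-x'|^{p}}\qquad\text{if }p<3.
\end{equation}
Here $\ell_e$ is the line containing $e$, and $g_e$ is $g|_e$ extended by zero.
This expression is symmetric, so by duality $Tf$ is a distribution on the open
edges for every $f\in L_2(\Gamma)$. If $Tf\in L_2$, then $f\in H^\kappa_{loc}$ on
the open edges, since there $Tf$ is a multiple of $(-d^2/dz^2)^{\kappa/2}f_e$ plus
a smooth function.

On the star $\Gamma_v$ the same formulas give
$T(z^\beta\bc)=z^{\beta-\kappa}M_v(\beta)\bc$ for $\bc\in\C^N$ and
$-1<\re\beta<p-1$. If $p\geqslant3$, then
$M_v(\beta)=\beta(1-\beta)\mathop{\rm diag}(D_j)$. If $p<3$, then
\begin{equation}\label{M}
M_v(\beta)_{ij}=-D\int_0^\infty\frac{t^\beta\,dt}{(1-2t\cos\theta_{ij}+t^2)^{1+s}},
\end{equation}
where the Hadamard finite part is taken for $i=j$. The zeros of $\det M_v$ are
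called {\it roots}.

\begin{lemma}\label{lem-symbol}
Let $p<3$. Then $M=M_v$ is a holomorphic function of $w=(\beta-s)^2$, and the poles
of $M^{-1}$ are simple in the variable $w$. There are finitely many roots, and each
is real or lies on the line $\re\beta=s$. Non-real roots exist if and only if
$M(s)$ has a negative eigenvalue. In closed substrips,
$\|M\|\asymp\|M^{-1}\|^{-1}\asymp|\im\beta|^\kappa$ for large $|\im\beta|$.
\end{lemma}

\begin{proof}
Put $\nu=\beta-s$ and $\lambda=1+s$. The substitution $t=e^r$ gives
\[
M(\beta)_{ij}-M(s)_{ij}
=-D\int_\R\frac{\cosh\nu r-1}{(2\cosh r-2\cos\theta_{ij})^\lambda}\,dr.
\]
This integral converges absolutely also for $i=j$. In a closed substrip the
off-diagonal entries are bounded, while the real part and the modulus of the
diagonal ones are of order $|\im\nu|^{1+2s}$. This proves the last assertion.

Now use the Gegenbauer expansion
\begin{gather*}
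(2\cosh r-2\cos\theta)^{-\lambda}
=\sum_{k\geqslant0}C_k^\lambda(\cos\theta)e^{-(k+\lambda)|r|},\\
C_k^\lambda(\cos\theta)=\sum_{l=0}^k
\frac{(\lambda)_l(\lambda)_{k-l}}{l!\,(k-l)!}\,e^{i(k-2l)\theta}.
\end{gather*}
By the second formula, the real symmetric matrices
$\mathsf C_k=(C_k^\lambda(\cos\theta_{ij}))$ are non-negative. They have no common
null vector, since the directions $\tau_j$ are distinct. Integration gives
\[
M(\beta)=M(s)-2D\sum_{k\geqslant0}
\Bigl(\frac{k+\lambda}{(k+\lambda)^2-w}-\frac1{k+\lambda}\Bigr)\mathsf C_k .
\]
For non-real $w$ the matrix $\im M$ is definite, so $M$ is invertible. For real $w$
the matrix $M$ is symmetric and $dM/dw<0$. Hence each of its eigenvalues has at
most one zero, and that zero is simple. All eigenvalues tend to $+\infty$ as
$w\to-\infty$. The remaining assertions follow.
\end{proof}

In all cases $M_v(\kappa-1-\beta)=M_v(\beta)$. Let $\cP_v^\sigma$ be the span of
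the functions $z^\beta\bc$ with $M_v(\beta)\bc=0$ and $\re\beta=\sigma$. For $p<3$
and $\sigma=s$ we also include $z^s(\log z)\bc$ with $M_v(s)\bc=0$. Put
\[
\cP_v=\bigoplus_{-1/2<\sigma<\kappa-1/2}\cP_v^\sigma .
\]
For $p\geqslant3$ this is the space of affine functions $\bc_0+z\bc_1$. We fix
$\mu\in(0,1/4)$ so small that no root at any vertex satisfies
$0<\re\beta+1/2\leqslant\mu$, and put $\sigma_*=\kappa-1/2-\mu$. By symmetry no
root satisfies $\sigma_*\leqslant\re\beta<\kappa-1/2$.

Given a family $\cL$ of subspaces $\cL_v\subset\cP_v$, let $T_\cL$ be the operator
$f\mapsto Tf$ in $L_2(\Gamma)$ with the following domain: $Tf\in L_2(\Gamma)$, and
for every vertex $v$
\begin{equation}\label{dom}
z^{\mu-\kappa}(f-P_v)\in L_2\ \text{ near $v$ for some }P_v\in\cL_v,
\qquad z=|x-v|.
\end{equation}
For $p\geqslant3$ this means that $f$ is $H^2$ on each edge and
$f(v)+zf'(v)\in\cL_v$. Here $f(v),f'(v)\in\C^N$ collect the values and the outgoing
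derivatives at $v$.

\section{Estimates along the edges}
\label{edges}

In this section $G$ is either $\Omega_L$ or $\Xi_v$, and its graph is $\Gamma$ or
$\Gamma_v$ respectively. Put $q(u,w)=a_s(u,w)-\Lambda_\dagger(u,w)$ and
$\rho=3+|\x|$. We consider functions $u\in H^s_{loc}(\R^n)$ that vanish outside $G$
and satisfy $\int|u|\rho^{-p}<\infty$. For a locally square summable $h$, the
equality $Qu=h$ in $G$ means that $q(u,w)=(h,w)$ for all compactly supported
$w\in\widetilde H^s(G)$.

Let $j(t)=\min\{|t|^{-1-2s},|t|^{-p}\}$. Elementary integration shows that
\begin{equation}\label{j}
\int_\omega\frac{dy'}{(|y-y'|^2+t^2)^{p/2}}\lesssim j(t),\qquad
\int_\R\min\{1,t^2/L^2\}\,j(t)\,dt\lesssim\delta(L).
\end{equation}
The function $\vartheta(\zeta)=\int(1-\cos\zeta t)j(t)\,dt$ is comparable to
$\delta(1/|\zeta|)$ for $|\zeta|\leqslant1/3$ and to $|\zeta|^{2s}$ otherwise.

\begin{lemma}\label{lem-cyl}
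Let $u\in\widetilde H^s(\omega\times\R)$, let
$f(z)=\int u(y,z)\varphi^\sharp(y)\,dy$, and let $\widehat u$ be the Fourier
transform of $u$ in $z$. Then
\[
q[u]\gtrsim\|u-\varphi f\|^2
+\int_\R\vartheta(\zeta)\|\widehat u(\cdot,\zeta)\|^2\,d\zeta .
\]
\end{lemma}

\begin{proof}
We have $q[u]=\int(b+r_\zeta)[\widehat u(\cdot,\zeta)]\,d\zeta$, where $b$ is the
form of $\mathcal A_s^\omega-\Lambda_\dagger$ and
\[
r_\zeta[h]=\int_{\R^{n-1}}\bigl((|\eta|^2+\zeta^2)^s-|\eta|^{2s}\bigr)
|\mathcal F_{n-1}h(\eta)|^2\,d\eta\geqslant0 .
\]
Write $h=\alpha\varphi+h_1$ with $\int h_1\varphi^\sharp=0$. Since
$\Lambda_\dagger$ is simple, $b[h]\gtrsim\|h_1\|^2$. Also
$r_\zeta[h]\geqslant\frac12|\alpha|^2r_\zeta[\varphi]-|\zeta|^{2s}\|h_1\|^2$. As
$\mathcal F_{n-1}\varphi(0)\ne0$, for small $\zeta$ and a fixed small $\eta_0$ we
have
\[
r_\zeta[\varphi]\gtrsim\zeta^2\int_{|\zeta|<|\eta|<\eta_0}|\eta|^{2s-2}\,d\eta
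\asymp\vartheta(\zeta).
\]
This proves the required bound for $b+r_\zeta$ when $|\zeta|\leqslant\zeta_0$, with
$\zeta_0$ small. For $|\zeta|\geqslant\zeta_0$ it follows from
$b+r_\zeta\geqslant b+r_{\zeta_0}\gtrsim1$ and
$b+r_\zeta\geqslant|\zeta|^{2s}-\Lambda_\dagger$.
\end{proof}

Let $I$ be a finite union of compact intervals in the open edges, and let
$G_I=\{Lx+y\colon x\in I,\ y\in\omega\}$. Put
\[
N_I(u)=\|u\|_{L_2(G_I)}+L^{-1/2}\int_G\frac{|u|\,d\x}{(1+|\x|/L)^p}
+\frac{\|Qu\|_{L_2(G_I)}}{\delta(L)} .
\]
In $\Omega_L$ we have $N_I(u)\lesssim\|u\|+\|H_Lu\|$. A {\it cut-off} is a real
compactly supported function $\chi$ on the graph, smooth on the edges and constant
near the vertices. It is transferred to $G$ by $\chi(Lx+y)=\chi(x)$, with the
corresponding constant values on the cores.

\begin{lemma}\label{lem-cut}
Let $I'$ be a set of the same type lying in the interior of $I$.

{\rm(a)} We have
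$\|u-J_LJ_L^\sharp u\|_{L_2(G_{I'})}\lesssim\delta(L)^{1/2}N_I(u)$. If
$L_k\to\infty$ and $N_I(u_k)$ is bounded, then $J^\sharp_{L_k}u_k$ is precompact in
$L_2(I')$.

{\rm(b)} If $\chi$ is a cut-off with $\supp\chi'\subset I'$, then
\[
\bigl\|(1+|\x|/L)\bigl(Q(\chi u)-\chi Qu\bigr)\bigr\|\lesssim\delta(L)N_I(u).
\]
If $\chi$ is supported near $v$, this remains true when $\chi u$ is moved from
$\Omega_L-Lv$ to $\Xi_v$, or back, and $Q(\chi u)$ is computed in the new set.
\end{lemma}

\begin{proof}
Fix a small $d>0$. Call $\x,\x'\in G$ a near pair if they lie in one tube and their
axial coordinates differ by at most $dL$. If a pair is not near and
$\chi(\x)\ne\chi(\x')$, then $|\x-\x'|\gtrsim L$, and one of the two points lies
within distance $CL$ of the origin. Hence for such pairs
\begin{equation}\label{far}
|\x-\x'|^{-p}\lesssim L^{-p}(1+|\x|/L)^{-p}(1+|\x'|/L)^{-p}.
\end{equation}
Note also that $L^{1-p}\leqslant\delta(L)$.

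(a) Let $\chi_0$ be a cut-off supported in the interior of one interval of $I$. We
use the standard localization formula
\begin{equation}\label{IMS}
q[\chi_0u]=\re q(u,\chi_0^2u)+\frac\fc2\re\iint
\frac{(\chi_0(\x)-\chi_0(\x'))^2}{|\x-\x'|^p}\,u(\x)\overline{u(\x')}\,d\x\,d\x' .
\end{equation}
Estimating near pairs by \eqref{j} and the others by \eqref{far}, we obtain
\begin{equation}\label{cacc}
q[\chi_0u]\lesssim\delta(L)N_I(u)^2 .
\end{equation}
Lemma~\ref{lem-cyl} now gives the first assertion. Since $L\delta(L)$ decreases, we
have $\vartheta(\zeta/L)\gtrsim A\delta(L)$ for $|\zeta|\geqslant A$ and
$1\leqslant A\leqslant L/3$. Therefore
$\int_{|\zeta|>A}|\mathcal F_1(\chi_0J_L^\sharp u)|^2\lesssim A^{-1}N_I(u)^2$,
which gives the compactness.

(b) A direct calculation yields
\[
q(\chi u,w)-q(u,\chi w)=\fc\ {\rm p.v.}\!\iint
\frac{\chi(\x)-\chi(\x')}{|\x-\x'|^p}\,u(\x')\overline{w(\x)}\,d\x'\,d\x,
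\]
where the principal value refers to the axial distance. Pairs that are not near are
covered by \eqref{far}. For a near pair $\x=(y,z)$, $\x'=(y',z+t)$ we may replace
$u$ by $u_0=\chi_0u$, with a suitable $\chi_0$ as in (a). Write
\[
u_0(y',z+t)=u_0(y',z)+\bigl(u_0(y',z+t)-u_0(y',z)\bigr).
\]
In the contribution of the first term, the part of $\chi(\x)-\chi(\x')$ that is
linear in $t$ cancels. By \eqref{j} and the Schur test, this contribution has norm
$O(\delta(L)\|u_0\|)$. By the Cauchy -- Schwarz inequality, \eqref{j} and
Lemma~\ref{lem-cyl}, the squared norm of the second contribution is at most
\[
C\delta(L)\int_\R j(t)\|u_0(\cdot,\cdot+t)-u_0\|^2\,dt\lesssim\delta(L)\,q[u_0].
\]
It remains to use \eqref{cacc}. Finally, the points where $\Omega_L-Lv$ and $\Xi_v$
differ are at distance $\gtrsim L$ from $\supp\chi$. At such points
$Q(\chi u)=-\fc\int\chi u\,|\x-\x'|^{-p}d\x'$, and \eqref{far} applies again.
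\end{proof}

Put $\varepsilon(L)=1/\log L$ if $p=3$. Otherwise put
$\varepsilon(L)=L^{-\varkappa}$, with a fixed $0<\varkappa<\min\{1/4,|p-3|\}$. For
$p=3$ and $x\in e$ we also set
\[
T_1g(x)=\int_\R
\frac{g(x)-g_e(x+t)+\bigl(tg'(x)+\frac{t^2}2g''(x)\bigr)1_{|t|<1}}{|t|^3}\,dt
-\int_{\Gamma\setminus e}\frac{g(x')\,dx'}{|x-x'|^3}.
\]

\begin{lemma}\label{lem-cons}
Let $g$ be a test function. Then $q(u,J_Lg)=(u,QJ_Lg)$. The function
$\delta(L)^{-1}L^{1/2}QJ_Lg$ is bounded on the cores, and at a point $Lx+y$ of a
tube
\begin{equation}\label{cons}
\delta(L)^{-1}L^{1/2}QJ_Lg
=\varphi^\sharp(y)\,Tg(x)+O\bigl(\varepsilon(L)(1+|x|)^{-p}\bigr).
\end{equation}
If $p=3$, then, with bounded functions $\phi=\phi_e$ independent of $L$ and $g$,
\begin{equation}\label{cons3}
L^{5/2}QJ_Lg=D\varphi^\sharp\cdot\bigl(T_1g-g''\log L\bigr)+\phi(y)g''
+O\bigl(L^{-1}(1+|x|)^{-3}\bigr).
\end{equation}
The constants depend on $g$ only through $\supp g$ and $\|g\|_{C^4}$.
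\end{lemma}

\begin{proof}
Away from $\supp J_Lg$ we have $QJ_Lg=-\fc\int J_Lg(\x')|\x-\x'|^{-p}d\x'$.
Assuming, as we may, that $g$ is supported in one edge, this gives all assertions on
the cores and on the other tubes. On the tube of this edge we use
$\mathcal A_s^\omega\varphi=\Lambda_\dagger\varphi$ and the identity
\[
(|\eta|^2+\zeta^2)^s-|\eta|^{2s}
=\fc\iint\frac{\cos(\eta\cdot y)\,(1-\cos\zeta t)}{(|y|^2+t^2)^{p/2}}\,dy\,dt .
\]
They show that
\begin{gather*}
L^{1/2}QJ_Lg=\fc L^{1-p}\int_\omega\varphi(y')\,\mathcal I_{|y-y'|/L}(x)\,dy',\\
\mathcal I_h(x)=\int_\R\frac{2g(x)-g(x+t)-g(x-t)}{2(h^2+t^2)^{p/2}}\,dt .
\end{gather*}
The two formulas for $QJ_Lg$ agree where both apply, so a partition of unity gives
$q(u,J_Lg)=(u,QJ_Lg)$. For bounded $x$, Taylor's formula yields
\[
\mathcal I_h=\begin{cases}
-\frac12g''\int t^2(h^2+t^2)^{-p/2}dt+O(h^{3-p+\varkappa}),&p>3,\\
T_1g+(\log h+{\rm const})\,g''+O(h),&p=3,\\
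\mathcal I_0+O(h^{3-p}),&p<3.
\end{cases}
\]
Integration in $y'$ gives \eqref{cons} and \eqref{cons3}. For $x$ far from
$\supp g$ they follow from the first formula of the proof.
\end{proof}

\section{Threshold solutions in a junction}
\label{junction}

We fix a vertex and omit the index $v$, except in $\Gamma_v$. Put
$\|u\|_*=\|\rho^{\mu-\kappa}u\|_{L_2(\Xi)}$. Let $\cX$ be the space of functions
with finite norm
\[
\|u\|_\cX=\|u\|_*+\|\delta(\rho)^{-1}Qu\|_* .
\]
Note that $\int|u|\rho^{-p}\lesssim\|u\|_*$. Formula \eqref{IMS} with a fixed
function from $C_0^\infty(\R^n)$ shows that $\cX$ is continuously embedded into
$H^s_{loc}$. Hence $\cX$ is complete and is compactly embedded into
$L_2(\mathbb B_R)$ for every ball $\mathbb B_R$. The elements of
$\cS=\{U\in\cX\colon QU=0\}$ are called {\it threshold solutions}.

We work on the logarithmic scale $L=e^t$. For $u\in\cX$ let
$f_j(z)=\int u(z\tau_j+y)\varphi_j^\sharp(y)\,dy$ if $z>R_0$ and $f_j(z)=0$
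otherwise. Put $f=(f_j)$ and $\ff(t)=f(e^t)$. Let $I$ consist of the intervals
$[e^{-3},e^3]$ on all rays. For $t\geqslant t_0$, with $t_0$ large, set
\[
E(t)=\frac{N_I(u)}{L^{1/2}},\qquad
S(t)=\frac{\|Qu\|_{L_2(G_I)}}{L^{1/2}\delta(L)},\qquad
m(t)=\frac{\|u\|_{L_2(L<z<eL)}}{L^{1/2}},
\]
and let $E=S=m=0$ for $t<t_0$. We also write
\[
K(t)=\min\{e^{-t},e^{(p-1)t}\},\qquad |W|_*=\|e^{-\sigma_*t}W\|_{L_2(\R)},
\]
and $\widehat W(\beta)=\int W(t)e^{-\beta t}dt$. Since $-1<\sigma_*<p-1$, Young's
inequality gives $|E|_*\lesssim\|u\|_\cX$. Clearly
$|S|_*\lesssim\|\delta(\rho)^{-1}Qu\|_*$.

We shall use two consequences of Sec.~\ref{edges}. First, let
$\psi\in C_0^\infty(-1,1)$ be real, and let $g_j=z^{\kappa-1}\psi(-\log z)$ on the
$j$-th ray and $g_j=0$ on the others. Then
\[
\int_{\Gamma_v}f(e^tx)\,Tg_j(x)\,dx=(k_\psi*\ff)_j(t),\qquad
(k_\psi)_{ji}(r)=e^{-r}(Tg_j)(e^{-r}\tau_i).
\]
We have $|k_\psi|\lesssim K$. Substituting $z^\beta\bc$ for $f$ shows that
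$\widehat k_\psi=M\widehat\psi$. Lemma~\ref{lem-cons} for $t\geqslant t_0$ and the
bound on $k_\psi$ for $t<t_0$ give
\begin{equation}\label{E1}
|k_\psi*\ff(t)|\leqslant
C_\psi\Bigl(S(t)+\varepsilon(e^t)E(t)+K(t)\int|u|\rho^{-p}\Bigr),\qquad t\in\R.
\end{equation}

Second, for every $\eta>0$ there are $t_1$ and $\psi_0\in C_0^\infty(-1,1)$ with
$\psi_0\geqslant0$ and $\int\psi_0=1$ such that, for all $u\in\cX$,
\begin{equation}\label{E2}
m(t)\leqslant2\|F\|_{L_2(t,t+1)}+\eta E(t)\quad\text{for }t\geqslant t_1,
\qquad\text{where } F=\psi_0*\ff .
\end{equation}
Otherwise \eqref{E2} fails along an approximate identity, for some $u_k$ and
$t_k\to\infty$ with $E(t_k)=1$. By Lemma~\ref{lem-cut}(a), a subsequence of
$f(e^{t_k}\cdot)$ converges in $L_2(e^{-2},e^2)$ to some $g$. Then
$m(t_k)\to\|g\|_{L_2(1,e)}$, and $F(t_k+r)\to g(e^r)$ in $L_2(0,1)$. This is a
contradiction. We fix $\eta$ small enough for the two absorptions made below, and
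so fix $\psi_0$ and $t_1$.

\begin{lemma}\label{lem-apriori}
The space $\cS$ is finite-dimensional, and for all $u\in\cX$
\[
\min_{U\in\cS}\|u-U\|_*\lesssim\|\delta(\rho)^{-1}Qu\|_* .
\]
\end{lemma}

\begin{proof}
Integrating \eqref{E2} and absorbing the term $\eta|E|_*$, we get
\[
\|u\|_\cX\lesssim\|\delta(\rho)^{-1}Qu\|_*+\|u\|_{L_2(\mathbb B_R)}+|F|_* .
\]
The matrix $M^{-1}$ is bounded on the line $\re\beta=\sigma_*$, so
$|F|_*\lesssim|k_{\psi_0}*\ff|_*$ by the Plancherel theorem. Now apply \eqref{E1}.
We have $\varepsilon(e^t)\to0$ as $t\to\infty$, and
$\int_{|\x|>R}|u|\rho^{-p}=o(1)\|u\|_*$ as $R\to\infty$. Hence for any $\eta'>0$
there are $C$ and $R$ such that
\[
|F|_*\leqslant\eta'\|u\|_\cX
+C\bigl(\|\delta(\rho)^{-1}Qu\|_*+\|u\|_{L_2(\mathbb B_R)}\bigr).
\]
Thus $\|u\|_\cX\lesssim\|\delta(\rho)^{-1}Qu\|_*+\|u\|_{L_2(\mathbb B_R)}$. The last
term is compact on $\cX$. By Peetre's lemma, $Q$ has a finite-dimensional kernel
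and a closed range.
\end{proof}

For a function $W$ on $\R$ we introduce the majorant
\[
\widetilde W(t)=\sup_\tau\mathsf w(t-\tau)|W(\tau)|,\qquad
\mathsf w(r)=\min\{e^{-3r/4},e^{(\kappa-1/4)r}\}.
\]
Since $\mathsf w(r+r')\geqslant\mathsf w(r)\mathsf w(r')$, this operation is
idempotent. Since $K/\mathsf w$ is summable, $K*|W|\lesssim\widetilde W$.

Let $U\in\cS$. Then $E=O(e^{\sigma_*t})$, so $\widetilde E$ is finite. The
definition of $E$ gives
\[
E(t)\leqslant C\int_{t_1}^\infty K(t-\tau)m(\tau)\,d\tau+C_{t_1}K(t)\|U\|_* .
\]
We insert \eqref{E2}, take majorants and absorb $C\eta\widetilde E$. The result is
\begin{equation}\label{close}
\widetilde E(t)\lesssim\widetilde F(t)+e^{-3t/4}\|U\|_* .
\end{equation}

Let $\cN=\{U\in\cS\colon E(t)=O(e^{-t/2})\}$. This space contains all square
summable threshold solutions. For $p=3$ we define the symmetric matrix $B=B_v$ by
\begin{equation}\label{B}
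B_{jj}=\frac12,\qquad B_{ij}=-\frac1{1-\cos\theta_{ij}}\quad(i\ne j).
\end{equation}

\begin{lemma}\label{lem-asymp}
Let $U\in\cS\setminus\cN$.

{\rm(a)} Let $p\ne3$ and $\sigma=\limsup_{t\to\infty}t^{-1}\log E(t)$. Then
$\sigma\in(-1/2,\sigma_*)$, and there are a non-zero $P\in\cP^\sigma$ and
$\sigma'<\sigma$ such that, with $\mathbf P(t)=P(e^t)$,
\[
\psi*(\ff-\mathbf P)(t)=O(e^{\sigma't})\quad\text{as }t\to+\infty,
\qquad\text{for all }\psi\in C_0^\infty(-1,1).
\]

{\rm(b)} Let $p=3$. Then $F(t)=\lambda(t)(\bc+o(1))$ as $t\to+\infty$, where
$\bc\ne0$, $B\bc=b\bc$, and either $\lambda(t)=t^{-b}$ or $\lambda(t)=e^tt^{b-1}$.
In these two cases we put $P=\bc$ and $P=z\bc$ respectively.
\end{lemma}

\begin{proof}
\noindent{\bf Case $p\ne3$.}
We have $-1/2\leqslant\sigma\leqslant\sigma_*$, and $\widehat\ff$ is holomorphic
for $\re\beta>\sigma$. By \eqref{E1}, the transform $\widehat\psi M\widehat\ff$ of
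$k_\psi*\ff$ extends holomorphically to $\sigma-\varkappa<\re\beta<p-1$ and is
bounded in closed substrips. As $\psi$ is arbitrary, $M\widehat\ff$ is holomorphic
in this strip too.

Choose $\sigma'\in(\sigma-\varkappa,\sigma)$ so that no root satisfies
$\sigma'\leqslant\re\beta<\sigma$. We have $M^{-1}=O(|\im\beta|^{-\kappa})$ and
$\kappa>1$. So in the inversion formula for $\psi*\ff$ the contour can be moved to
the line $\re\beta=\sigma'$. This gives the asymptotics with
\[
P(z)=\sum_{\re\beta=\sigma}\mathop{\rm Res}
\bigl(z^\beta\,\widehat\ff(\beta)\bigr),
\]
and $P\in\cP^\sigma$ by the structure of the poles of $M^{-1}$. If $P=0$, then
\eqref{close} gives $E=O(e^{\sigma't})$, contrary to the definition of $\sigma$. So
$\sigma$ is the real part of a root, and $\sigma\ne\sigma_*$. If $\sigma=-1/2$,
then $P$ contains no logarithm, and \eqref{close} gives $U\in\cN$, which is
excluded.

\medskip
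\noindent{\bf Case $p=3$: removal of the majorant.}
Put $X=F-F'$, $Y=F'$ and $Z=|X|+|Y|$. By \eqref{close}, the function
$e^{3t/4}Z(t)$ is unbounded and $\widetilde E+e^{-3t/4}\lesssim\widetilde Z$ for
large $t$. Since $k_{\psi_0}*\ff=-D(F''-F')$, estimate \eqref{E1} gives
\begin{equation}\label{crude}
X'=O(\widetilde Z/t),\qquad Y'=Y+O(\widetilde Z/t).
\end{equation}
We claim that $\widetilde Z\lesssim Z$ for large $t$. The function $Z$ is
continuous, vanishes near $-\infty$ and is $O(e^{\sigma_*t})$. So the supremum
defining $\widetilde Z(t)$ is attained, necessarily at a point of the closed set
$\mathcal C=\{Z=\widetilde Z\}$. This set is unbounded from above, since
$e^{3t/4}Z$ is unbounded. For large $t\in\mathcal C$, \eqref{crude} gives
\[
Z(t+1)\geqslant(1-o(1))Z(t),\qquad Z(t-1)\geqslant(e^{-1}-o(1))Z(t).
\]
On a complementary interval $(t',t'')$ of $\mathcal C$ we have
\[
\widetilde Z(t)=\max\bigl\{Z(t')e^{-3(t-t')/4},\ Z(t'')e^{7(t-t'')/4}\bigr\}.
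\]
Suppose that $t'$ is large and $t''-t'>2$. At $t'+1$ the function $Z$ exceeds the
first expression, so the second one is the larger at that point, and hence also at
$t''-1$. But $Z(t''-1)$ exceeds the second expression, which is impossible. Thus
every large $t$ is within distance $1$ of $\mathcal C$, and the claim follows from
\eqref{crude}.

\medskip
\noindent{\bf Case $p=3$: the next term.}
Let $g=z\psi_0(-\log z)$ on the $j$-th ray, and let
$\langle h\rangle_t=\int_{\Gamma_v}f(e^tx)h(x)\,dx$. Lemma~\ref{lem-cons} gives
\begin{equation}\label{second}
|\langle h''\rangle_t|\lesssim\|h\|_{C^4}\bigl(E(t)/t+K(t)\bigr)
\qquad\text{if }\supp h\subset[e^{-1},e].
\end{equation}
Now multiply \eqref{cons3} by $U$ and integrate. In the term with $\phi$ we replace
$U$ by $\varphi f$, using Lemma~\ref{lem-cut}(a), and then apply \eqref{second}.
This yields
\begin{equation}\label{next}
t\,\langle g''\rangle_t=\langle T_1g\rangle_t+O(Z(t)/t).
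\end{equation}

On the whole line containing the $j$-th ray, $T_1$ is the Fourier multiplier
$\zeta^2({\rm const}-\log|\zeta|)$. So the moments of order $0$ and $1$ of $T_1g$
over this line vanish. Moreover,
\[
\int_0^\infty\frac{r^l\,dr}{(1-2r\cos\theta+r^2)^{3/2}}=\frac1{1-\cos\theta},
\qquad l=0,1 .
\]
Use this with $\theta=\theta_{ij}$ for the other rays, and with $\theta=\pi$ for
the continuation of the $j$-th ray. We find that
\[
T_1g-z^{-2}Bg-(g/z)'
\]
has vanishing moments of order $0$ and $1$ on each ray. Hence it equals $h''$,
where $|z^lh^{(l)}(z)|\leqslant C_l\min\{z^2,z^{-1}\}$ for all $l\geqslant0$. Split
$h$ by a partition of unity into pieces supported in $[e^{k-1},e^{k+1}]$,
$k\in\mathbb Z$. Rescaling each piece and applying \eqref{second}, we get
\[
|\langle h''\rangle_t|\lesssim\sum_k\min\{e^k,e^{-2k}\}
\Bigl(\frac{E(t+k)}{1+|t+k|}+K(t+k)\Bigr)\lesssim\frac{Z(t)}t .
\]
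Thus \eqref{next}, taken for all $j$, becomes
\[
F''-F'=t^{-1}(BF-F')+O(t^{-2}Z).
\]

\medskip
\noindent{\bf Case $p=3$: conclusion.}
For $X_1=X+t^{-1}(B-1)Y$ and $Y_1=Y+t^{-1}BX$ we obtain
\[
X_1'=-t^{-1}BX_1+O(t^{-2}Z),\qquad
Y_1'=\bigl(1+t^{-1}(B-1)\bigr)Y_1+O(t^{-2}Z).
\]
The remainder can be written as a matrix of norm $O(t^{-2})$ applied to
$(X_1,Y_1)$. We use Levinson's theorem \cite[Theorem 1.3.1]{Ea} in the following
form. If the functions $\lambda_i$ are real, their differences do not change sign
for large $t$, and $R$ is summable, then the system with the matrix
$\mathop{\rm diag}(\lambda_i(t))+R(t)$ has a basis of solutions
$(\mathbf e_i+o(1))\exp\int^t\lambda_i$. Applied in an eigenbasis of $B$, it gives
(b).
\end{proof}

We call $P$ the {\it principal part} of $U$. Let $\cL^\Xi\subset\cP$ be the span of
all principal parts, and let
\begin{equation}\label{LL}
\cL(L)=\{P(L\,\cdot)\colon P\in\cL^\Xi\}.
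\end{equation}
Put $\|u\|_{(L)}=\|(1+|\x|/L)^{-\kappa}u\|$. For $U\in\cS$ and any $I$ we have
$N_I(U)\lesssim\|U\|_{(L)}$. Let $\chi=\chi_v$ be a cut-off equal to one near $v$
and supported in a small neighbourhood of $v$.

\begin{lemma}\label{lem-blow}
Let $L_k\to\infty$ and $\cL(L_k)\to\cL$ in the Grassmannian of $\cP$.

{\rm(a)} There are linear maps $\Pi_k\colon\cL\to\cS$ such that
$\cS=\Pi_k\cL+\cN$ for large $k$, and $\|\Pi_kP-J_{L_k}P\|_{(L_k)}\to0$ for every
$P\in\cL$.

{\rm(b)} If $V_k\in\cN$ and $\|\chi V_k\|$ is bounded, then $N_I(V_k)\to0$ for
every $I$.

{\rm(c)} For large $k$ and all $P\in\cL$, $V\in\cN$ we have
$|P|+\|\chi V\|\lesssim\|\Pi_kP+V\|_{(L_k)}$.
\end{lemma}

\begin{proof}
(a) Let $t_k=\log L_k$. Suppose that $U_k\in\cS$ and $P\in\cP$ satisfy, with some
$-1/2<\alpha_1<\alpha_2<\kappa-1/2$,
\begin{equation}\label{crit}
\|U_k\|_*\lesssim L_k^{-\alpha_1},\qquad
|F_k(t_k+r)|\lesssim e^{\alpha_1r}+e^{\alpha_2r},\qquad
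f_k(L_k\,\cdot)\to P,
\end{equation}
the last relation in the sense of distributions on the open rays. By
\eqref{close}, $E_k(t_k+r)\lesssim e^{\alpha_1r}+e^{\alpha_2r}$. Hence the regions
$|\x|<L_k/A$ and $|\x|>AL_k$ contribute arbitrarily little to
$\|L_k^{-1/2}U_k\|_{(L_k)}$ when $A$ and $k$ are large. Between them
Lemma~\ref{lem-cut}(a) applies. So \eqref{crit} implies
$\|L_k^{-1/2}U_k-J_{L_k}P\|_{(L_k)}\to0$.

Let $p\ne3$. The spaces $\cL^\Xi$, $\cL(L_k)$ and $\cL$ are the direct sums of
their intersections with the spaces $\cP^\sigma$. On the solutions with growth
exponent at most $\sigma$, the residue formula defines a linear map onto
$\cL^\Xi\cap\cP^\sigma$. Its kernel consists of the solutions with a smaller
exponent. Choosing right inverses, we get a linear map $\Pi\colon\cL^\Xi\to\cS$
with $\cS=\Pi\cL^\Xi\oplus\cN$. For $P\in\cL\cap\cP^\sigma$ let $P_k$ be its
orthogonal projection onto $\cL(L_k)\cap\cP^\sigma$, so that $P_k\to P$. Put
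\[
U_k=\Pi\bigl(P_k(\cdot/L_k)\bigr),\qquad\Pi_kP=L_k^{-1/2}U_k .
\]
We have $|P_k(\cdot/L_k)|\lesssim L_k^{-\sigma}\log L_k$. Therefore the remainder
in Lemma~\ref{lem-asymp}(a) for $U_k$ at the point $t_k+r$ is
$O(L_k^{\sigma'-\sigma}e^{\sigma'r}\log L_k)$, where we may assume $\sigma'>-1/2$.
This gives \eqref{crit} with $\alpha_1=\sigma'$ and $\alpha_2=\sigma_*$.

Let $p=3$. Then $\cL=\cL^\Xi$. The finitely many rates $\lambda(t)$ in
Lemma~\ref{lem-asymp}(b) are ordered by growth. So $\cS$ has a basis modulo $\cN$
in which the solutions of equal rate have linearly independent vectors $\bc$.
Eigenvectors of $B$ with different eigenvalues are orthogonal, and therefore the
principal parts of this basis form a basis of $\cL^\Xi$. For a basis element $U$,
the functions $U_k=U/\lambda(t_k)$ satisfy the two bounds in \eqref{crit} with
$\alpha_1=-1/4$ and $\alpha_2=5/4$. By Lemma~\ref{lem-cons}, every limit point of
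$f_k(L_k\,\cdot)$ is affine. Since $F_k(t_k+r)$ tends to $\bc$ or to $e^r\bc$, this
limit is $\bc$ or $z\bc/\widehat\psi_0(1)$. We take for $\Pi_kP$ the corresponding
multiple of $L_k^{-1/2}U_k$.

(b) As $\cN$ is finite-dimensional, we have
$N_I(V)\lesssim\|V\|_*\lesssim\|\chi V\|$ on $\cN$ for large $L$. We may therefore
assume that $V_k\to V$ in $\cN$. Then $V\in L_2(\Xi)$ by Fatou's lemma, which
implies $N_I(V)\to0$. Also $N_I(V_k-V)\lesssim\|V_k-V\|_*\to0$.

(c) Otherwise, along a subsequence, $|P_k|+\|\chi V_k\|=1$, $P_k\to P$ and
$\|\Pi_kP_k+V_k\|_{(L_k)}\to0$. Restricting to the sets $G_I$ and using (a) and
(b), we get $P=0$. Then $\|\chi V_k\|\to0$, a contradiction.
\end{proof}

\section{Convergence of the resolvents}
\label{convergence}

Let $d=\sum_v\dim\cN_v$ and $\mathcal H=L_2(\Gamma)\oplus\C^d$. We extend $J_L$ to
$\mathcal H$ by any isometry of $\C^d$ onto the subspace
$\bigoplus_v\chi_v\cN_v$ of $L_2(\Omega_L)$. By Lemma~\ref{lem-blow}(b), the
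functions $J_L\xi$ with $\xi\in\C^d$ concentrate within distance $o(L)$ of the
cores. Together with Lemma~\ref{lem-cut}(b), it gives
\begin{equation}\label{iso}
(J_Lh,J_Lh')\to(h,h')\quad(h,h'\in\mathcal H),\qquad
\|H_LJ_L\xi\|\to0\quad(\xi\in\C^d).
\end{equation}

\begin{theorem}\label{thm-main}
Let $n\geqslant2$ and $s\in(0,1)$. Let $L\to\infty$ along a sequence such that, for
every vertex $v$, the subspaces $\cL_v(L)$ from \eqref{LL} converge to some
$\cL_v$. Then $T_\cL$ is self-adjoint and has a compact resolvent, and
\begin{equation}\label{main}
\bigl\|(H_L-i)^{-1}-J_L\bigl((T_\cL\oplus0)-i\bigr)^{-1}J_L^*\bigr\|\to0 .
\end{equation}
\end{theorem}

Grassmannians are compact, so every sequence $L\to\infty$ has such a subsequence.
The theorem therefore describes all limits. By \eqref{iso} and \eqref{main}, the
eigenvalues of $H_L$ converge, with multiplicities, to those of $T_\cL\oplus0$ in
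any bounded interval whose endpoints are not limit eigenvalues. In the thin network
$L^{-1}\Omega_L$ a limit eigenvalue $\lambda$ corresponds to the eigenvalue
$L^{2s}\bigl(\Lambda_\dagger+\delta(L)(\lambda+o(1))\bigr)$. The eigenvalues of
$H_L$ produced by fixed bound states of the junctions, such as those found in
\cite{BM1}, tend to $-\infty$ and are not seen in \eqref{main}.

\begin{proof}
Put $\mathcal T=T_\cL\oplus0$ and $R_L=(H_L-i)^{-1}$. We pass to subsequences
freely, since the limit will turn out not to depend on them.

\medskip
\noindent{\bf Compactness.}
Let $\|u_L\|+\|H_Lu_L\|\leqslant C$. We claim that, along a subsequence,
\begin{equation}\label{comp}
\|u_L-J_Lh\|\to0\quad\text{and}\quad J_L^*H_Lu_L\rightharpoonup\mathcal Th
\qquad\text{for some }h\in\Dom\mathcal T .
\end{equation}
By Lemma~\ref{lem-cut}(a) there is $f\in L_2(\Gamma)$ such that $u_L-J_Lf\to0$ in
$L_2(G_I)$ for every $I$. Regard $\chi_vu_L$ as a function in $\Xi_v$. We have
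\[
\frac{\rho^{\mu-\kappa}}{\delta(\rho)}
\lesssim\Bigl(1+\frac{|\x|}L\Bigr)\frac{L^{\mu-\kappa}}{\delta(L)},
\]
so Lemma~\ref{lem-cut}(b) gives
$\|\delta(\rho)^{-1}Q(\chi_vu_L)\|_*\lesssim L^{\mu-\kappa}$. By Lemmas
\ref{lem-apriori} and \ref{lem-blow}(a),
\begin{equation}\label{dec}
\chi_vu_L=\Pi_LP_L+V_L+r_L,\qquad\|(\rho/L)^{\mu-\kappa}r_L\|\lesssim1,
\end{equation}
where $P_L\in\cL_v$ and $V_L\in\cN_v$. In particular $\|\Pi_LP_L+V_L\|_{(L)}$ is
bounded. By Lemma~\ref{lem-blow}(c), so are $|P_L|$ and $\|\chi_vV_L\|$. We may
assume that $P_L\to P_v$ and that $\sum_v\chi_vV_L-J_L\xi\to0$ for some
$\xi\in\C^d$.

In the ball $|\x|<\eta L$ the norm of $r_L$ is $O(\eta^{\kappa-\mu})$, while
$\Pi_LP_L-J_LP_v\to0$. Letting $\eta\to0$, we get the first relation in
\eqref{comp} with $h=(f,\xi)$. Passing to the limit in \eqref{dec} on the sets
$G_I$, we get
\begin{equation}\label{bound}
|P_v|+\|z^{\mu-\kappa}(\chi_vf-P_v)\|\lesssim1,
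\end{equation}
which implies \eqref{dom}. For a test function $g$, Lemma~\ref{lem-cons} gives
\[
(H_Lu_L,J_Lg)=(J_L^\sharp u_L,Tg)+o(1)\to(f,Tg).
\]
By \eqref{iso}, $(H_Lu_L,J_L\xi')\to0$ for all $\xi'\in\C^d$. Hence
$Tf\in L_2(\Gamma)$, and \eqref{comp} is proved.

\medskip
\noindent{\bf The limit resolvent.}
We may assume that $J_L^*R_LJ_L$ converges weakly to an operator $R$ in
$\mathcal H$. By \eqref{comp} and \eqref{iso},
\begin{equation}\label{strong}
R_LJ_Lb-J_LRb\to0,\qquad R_L^*J_Lb-J_LR^*b\to0,\qquad(\mathcal T-i)Rb=b
\end{equation}
for every $b\in\mathcal H$. Thus $R$ is injective, and the identities
$R-R^*=2iRR^*=2iR^*R$ are inherited from $R_L$. It follows that
$R=(\mathcal T_\infty-i)^{-1}$ for a self-adjoint operator
$\mathcal T_\infty\subset\mathcal T$. The bound \eqref{bound} is uniform on the
image of the unit ball under $R$. Together with the interior $H^\kappa$ estimate,
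it shows that $R$ is compact.

Let $b_L\in L_2(\Omega_L)$ be bounded, with $J_L^*b_L\rightharpoonup b$. By
\eqref{comp}, $R_Lb_L-J_Lh\to0$ for some $h$. For every $b'\in\mathcal H$,
\eqref{strong} gives
\[
(h,b')=\lim(R_Lb_L,J_Lb')=\lim(b_L,J_LR^*b')=(Rb,b').
\]
So $h=Rb$. Since $R$ is compact, $RJ_L^*b_L\to Rb$. We conclude that
$\|R_L-J_LRJ_L^*\|\to0$.

\medskip
\noindent{\bf Identification of the domain.}
It remains to show that $\Dom\mathcal T\subset\Dom\mathcal T_\infty$. The summand
$\C^d$ lies in $\Dom\mathcal T_\infty^*=\Dom\mathcal T_\infty$. Let $P\in\cL_v$ and
$u_L=\chi_v\Pi_LP$. By Lemmas \ref{lem-cut}(b) and \ref{lem-blow}(a), the functions
$b_L=(H_L-i)u_L$ are bounded, and $u_L-J_L(\chi_vP)\to0$. By the previous
paragraph, $\chi_vP$ belongs to the range of $R$.

So it suffices to consider $f_0\in\Dom T_\cL$ with all $P_v=0$. Let $\varrho$ be the
distance to the set of vertices. We claim that there are test functions $g_k$ with
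\begin{equation}\label{core}
\|g_k-f_0\|+\|\varrho^\mu T(g_k-f_0)\|\to0 .
\end{equation}
Since $f_0\in H^\kappa_{loc}$, it is enough to approximate $f_1=\chi_vf_0$, and we
may do this on the star $\Gamma_v$. There $z^{\mu-\kappa}f_1$ and $z^\mu Tf_1$ are
square summable. In the variable $t=\log z$, the operator $z^\kappa T$ is the
multiplier $M_v(\beta)$ on the line $\re\beta=\sigma_*$, where
$\|M_v\|\asymp\|M_v^{-1}\|^{-1}\asymp|\beta|^\kappa$. Hence
$e^{-\sigma_*t}f_1(e^t)\in H^\kappa(\R)$. Truncating and mollifying this function
gives \eqref{core}.

If $(f,\xi)\in\Dom\mathcal T_\infty$, then $\varrho^{-\mu}f\in L_2$ by \eqref{dom}
and the choice of $\mu$. So we can pass to the limit in $(Tf,g_k)=(f,Tg_k)$ and
obtain $(Tf,f_0)=(f,Tf_0)$. Thus
$f_0\in\Dom\mathcal T_\infty^*=\Dom\mathcal T_\infty$.
\end{proof}

\section{Description of the limit operators}
\label{limits}

\begin{theorem}\label{thm-local}
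Let $n+2s\geqslant3$. Then \eqref{main} holds as $L\to\infty$, without passing to a
subsequence. The operator $T_\cL$ acts as $-D_e\,d^2/dz^2$ on the edges, with the
vertex conditions
\[
f(v)\in X_v,\qquad\bigl(D_jf_j'(v)\bigr)_{j=1}^N\in X_v^\perp .
\]
The subspace $X_v\subset\C^N$ depends only on the junction $\Xi_v$ and is described
as follows.

{\rm(a)} If $n+2s>3$, it consists of the vectors $\bc$ for which some threshold
solution $U$ satisfies
\[
\frac1R\sum_j\int_R^{2R}\!\!\int_{\omega_j}
|U(z\tau_j+y)-c_j\varphi_j(y)|^2\,dy\,dz\to0\qquad\text{as }R\to\infty .
\]

{\rm(b)} If $n=2$ and $s=1/2$, it is spanned by the vectors $\bc$ with
$B_v\bc=b\bc$ for which the same relation holds with $(\log R)^bU$ in place of $U$.
In particular, $X_v$ is invariant under the matrix \eqref{B}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-asymp}, every principal part has the form $\bc$ or $z\bc$. Hence
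$\cL_v(L)=X_v\oplus zY_v$ does not depend on $L$, and Theorem~\ref{thm-main}
applies to every sequence. By Green's formula, the self-adjointness of $T_\cL$
means that $\mathop{\rm diag}(D_j)Y_v=X_v^\perp$. The proof of
Lemma~\ref{lem-blow}(a) shows that the asymptotics of Lemma~\ref{lem-asymp} hold in
the mean square sense. This gives the description of $X_v$.
\end{proof}

If $X_v=\{0\}$, that is, if there is no threshold resonance, we get the Dirichlet
condition at $v$. If $B_v$ has simple spectrum, part (b) leaves at most $2^N$
possible vertex conditions.

For $s<1/2$ put
\[
\mathfrak b_s(\theta)=\int_0^\infty\frac{t^s\,dt}{(1-2t\cos\theta+t^2)^{1+s}} .
\]
For $i=j$ and $\beta=s$, the finite part in \eqref{M} equals
$2\,{\rm B}(1+s,-1-2s)$, where ${\rm B}$ is Euler's beta function. By the
reflection formula this is $-{\rm B}(1+s,1+s)/\cos\pi s$. Therefore
\begin{equation}\label{Ms}
M_v(s)_{jj}=\frac{D\,\mathfrak b_s(\pi)}{\cos\pi s},\qquad
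M_v(s)_{ij}=-D\,\mathfrak b_s(\theta_{ij})\quad(i\ne j).
\end{equation}

\begin{theorem}\label{thm-nonlocal}
Let $n=2$ and $s<1/2$, so that every limit $T_\cL$ in Theorem~\ref{thm-main} is a
self-adjoint realization of the non-local operator \eqref{T}.

{\rm(a)} If the matrices \eqref{Ms} are non-negative at all vertices, then
\eqref{main} holds as $L\to\infty$, without passing to a subsequence.

{\rm(b)} If one of them has a negative eigenvalue, then every real number is an
eigenvalue of $H_L$ for arbitrarily large $L$. In this case the family $H_L$ has no
limit in the sense of \eqref{main}, whatever the shapes of the junctions.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem-symbol}, all roots are real. So the dilation in \eqref{LL}
acts on $\cP_v^\sigma$ as a scalar if $\sigma\ne s$. On $\cP_v^s$ it acts as
$L^s(1+\mathfrak n\log L)$, where $\mathfrak n^2=0$. Up to a common factor, the
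Pl\"ucker coordinates of $\cL_v(L)$ are thus polynomials in $\log L$. Hence
$\cL_v(L)$ has a limit, and Theorem~\ref{thm-main} applies.

(b) Let $(M_v(s)\bc,\bc)<0$, and let $\lambda\in\R$ and $m\in\mathbb N$. Consider
the functions $g=z^s\psi(A^{-1}\log z)\bc$ on $\Gamma_v$, where $\psi$ runs through
a fixed $m$-dimensional subspace of $C_0^\infty(\R)$. By the Plancherel theorem,
\[
(Tg,g)=A\int_\R\bigl(M_v(s+i\eta/A)\bc,\bc\bigr)|\mathcal F_1\psi(\eta)|^2\,d\eta .
\]
For large $A$ this form is negative definite. Contracting the functions towards the
vertex, we obtain an $m$-dimensional space of test functions on $\Gamma$ on which
$(Tg,g)\leqslant(\lambda-1)\|g\|^2$. By Lemma~\ref{lem-cons} and the max-min
principle, the $m$-th eigenvalue satisfies $\lambda_m(H_L)<\lambda$ for all large
$L$.

Each $\lambda_m(H_L)$ is continuous in $L$. Indeed, for $L'$ close to $L$, shifting
the cores and stretching the tubes defines a diffeomorphism of $\R^n$ that maps
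$\Omega_L$ onto $\Omega_{L'}$ and is $C^1$-close to the identity. It changes all
Rayleigh quotients of $a_s$ by factors uniformly close to one.

Given $L_0$, choose $m$ with $\lambda_m(H_{L_0})>\lambda$. Then
$\lambda_m(H_L)=\lambda$ for some $L>L_0$. A limit of the whole family would
therefore have spectrum $\R$, whereas by Theorem~\ref{thm-main} its spectrum is
discrete.
\end{proof}

In case (b) the oscillation is explicit. If $\det M_v(s)\ne0$, then by \eqref{LL}
the subspace $\cL_v(L)$ is a quasi-periodic function of $\log L$. Its frequencies
are generated by the imaginary parts of the roots of \eqref{M}.

\begin{remark}
Let $n=2$, and let two edges meet at $v$ at an angle $\theta\in(0,\pi]$, as in the
{\sf V}-shaped waveguide of \cite{BM1}. For $s=1/2$ the limit condition at $v$ is
one of four: Dirichlet, Neumann, Kirchhoff, or $f_1=-f_2$, $f_1'=f_2'$. For $s<1/2$
the equation
\[
\mathfrak b_s(\theta_s)\cos\pi s=\mathfrak b_s(\pi)
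\]
has a unique solution $\theta_s\in(0,\pi)$. The family $H_L$ for a polygonal strip
converges if and only if all its angles are at least $\theta_s$.
\end{remark}

\begin{proof}
For $N=2$ the matrix \eqref{B} has distinct eigenvalues, with eigenvectors
$(1,\pm1)$. So it has exactly four invariant subspaces. The matrix \eqref{Ms} is
positive for $N=1$. For $N=2$ its smaller eigenvalue is
$D\bigl(\mathfrak b_s(\pi)/\cos\pi s-\mathfrak b_s(\theta)\bigr)$, and
$\mathfrak b_s$ decreases strictly from $+\infty$ to $\mathfrak b_s(\pi)$ on
$(0,\pi]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V.~Ambrosio, L.~Freddi, R.~Musina, Asymptotic analysis of the
Dirichlet fractional Laplacian in domains becoming unbounded, arXiv:1910.11611.

\bibitem{BM1} F.~Bakharev, S.~Matveenko, Fractional Laplacian in {\sf V}-shaped
waveguide, arXiv:2405.16892.

\bibitem{BM2} F.~Bakharev, S.~Matveenko, Fractional Laplacian in bended strip,
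arXiv:2511.19296.

\bibitem{BN} F.~L.~Bakharev, A.~I.~Nazarov, Dirichlet fractional Laplacian in
multi-tubes, {\it J. Spectr. Theory} {\bf 13} (2023), 707--726.

\bibitem{BPS} A.~Braides, A.~Pinamonti, M.~Solci, Dimension reduction of fractional
Sobolev seminorms on thin domains, arXiv:2603.13968.

\bibitem{Ch} R.~Chen, Fundamental gaps of the restricted fractional Laplacian on
thin planar convex domains, arXiv:2611.30610.

\bibitem{CCN} L.~Chesnel, X.~Claeys, S.~A.~Nazarov, Oscillating behaviour of the
spectrum for a plasmonic problem in a domain with a rounded corner,
arXiv:1512.02920.

\bibitem{Ea} M.~S.~P.~Eastham, {\it The Asymptotic Solution of Linear Differential
Systems}, Clarendon Press, Oxford, 1989.

\bibitem{EP} P.~Exner, O.~Post, Convergence of spectra of graph-like thin
manifolds, {\it J. Geom. Phys.} {\bf 54} (2005), 77--115.

\bibitem{Gr} D.~Grieser, Spectra of graph neighborhoods and scattering,
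{\it Proc. London Math. Soc.} {\bf 97} (2008), 718--752.

\bibitem{Ko} V.~A.~Kondrat'ev, Boundary value problems for elliptic equations in
domains with conical or angular points, {\it Trudy Moskov. Mat. Obshch.} {\bf 16}
(1967), 209--292.

\bibitem{KZ} P.~Kuchment, H.~Zeng, Convergence of spectra of mesoscopic systems
collapsing onto a graph, {\it J. Math. Anal. Appl.} {\bf 258} (2001), 671--700.

\bibitem{MV} S.~Molchanov, B.~Vainberg, Scattering solutions in networks of thin
fibers: small diameter asymptotics, {\it Comm. Math. Phys.} {\bf 273} (2007),
533--559.

\bibitem{NT} S.~A.~Nazarov, J.~Taskinen, ``Blinking eigenvalues'' of the Steklov
problem generate the continuous spectrum in a cuspidal domain, arXiv:1807.00514.

\end{thebibliography}

\end{document}
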